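# Optimal Clausius inequality for quantum processes of finite driving amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the least entropy that a quantum system must produce to end at a given Bures length from equilibrium, when the total amplitude of the driving is fixed. The resulting inequality is strictly stronger than the best bound involving the Bures length alone, and it recovers the linear response coefficient for weak driving. For free fermions it holds with the single-particle amplitude, at any size, temperature and driving speed. In both cases independent spins saturate it. We also find the maximal entropy production rate.

---

A system driven at finite speed lags behind equilibrium and dissipates work. The Clausius inequality, $\Delta S_{\rm ir}\ge0$, fixes the sign of this dissipation but does not relate its size to the lag. Deffner and Lutz supplied such a relation for closed quantum systems, $\Delta S_{\rm ir}\ge(8/\pi^2)\mathcal L^2$ [1]. Here $\mathcal L=\arccos\sqrt F$ is the Bures length, and $F$ the fidelity, between the final state and the corresponding Gibbs state. Later work added higher orders [2] and replaced the Bures length by the larger Wigner–Yanase length [3]. The best bound that depends on $\mathcal L$ alone is [4,5]

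$$
\Delta S_{\rm ir}\ \ge\ -\ln F=-2\ln\cos\mathcal L .\tag{1}
$$

It cannot be improved, since equality is approached when the final state tends to the Gibbs state projected onto some of its levels. Yet for small $\mathcal L$ it gives only $\mathcal L^2$, half the value $2\mathcal L^2$ of classical linear response theory [6].

In this paper we show that the missing factor is controlled by the amplitude of the driving, and we find the optimal dependence. Our main result is

$$
\Delta S_{\rm ir}\ \ge\ N\,\Phi_w\!\left(\frac{-\ln F}{N}\right)\ \ge\ c(w)\,(-\ln F),
\qquad
c(w)=\frac{e^{w}-1-w}{(e^{w/2}-1)^2},\tag{2}
$$

where $\Phi_w$ is the explicit convex function of Eq. (15). For an arbitrary finite system, $N=1$ and $w$ is the total variation of the Hamiltonian in units of the temperature. For free fermions, $N$ is the number of modes or particles and $w$ is the variation of the *single-particle* Hamiltonian. The first inequality is optimal for every $N$, $w$ and attainable $F$. The coefficient $c(w)$ always exceeds one and tends to two for weak driving.

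The closest earlier result is classical. The constant $c(w)$ relates the relative entropy to the squared Hellinger distance when the likelihood ratio of two distributions is at least $e^{-w}$ [7]. That argument does not apply here: quantum work values are not bounded by the driving amplitude, and the log-likelihood ratios of a many-particle system grow with its size. We instead locate the complex zeros of a partition function and use them to reduce the process exactly to a collection of spins.

***Entropy production and driving amplitude.*** Consider a system of finite dimension, prepared in the Gibbs state $\rho_0$ of $H_0$ at inverse temperature $\beta$ and driven by a piecewise smooth Hamiltonian $H_t$, $0\le t\le\tau$. We set $\hbar=k_B=1$ and write $U_t$ for the propagator from time $t$ to time $\tau$. The final state is $\rho_\tau=U_0\rho_0U_0^\dagger$, and $\rho_\tau^{\rm eq}$ is the Gibbs state of $H_\tau$. The entropy production, which is $\beta$ times the excess of the mean work over the free energy difference, equals $\mathrm{tr}\{\rho_\tau(\ln\rho_\tau-\ln\rho_\tau^{\rm eq})\}$ [1].

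Up to a constant, $\ln\rho_\tau-\ln\rho_\tau^{\rm eq}$ is the operator

$$
V=\beta\,(H_\tau-U_0H_0U_0^\dagger)=\beta\int_0^\tau dt\;U_t\dot H_tU_t^\dagger .\tag{3}
$$

The second form follows by differentiating $U_tH_tU_t^\dagger$, with sudden quenches entering $\dot H_t$ as delta functions. We interpolate between the two states by means of

$$
Z(\alpha)=\mathrm{tr}\,e^{-\beta H_\tau+\alpha V},\qquad
\psi(\alpha)=\ln Z(\alpha)-(1-\alpha)\ln Z(0)-\alpha\ln Z(1).\tag{4}
$$

Equivalently, $e^{\psi(\alpha)}=\mathrm{tr}\exp[(1-\alpha)\ln\rho_\tau^{\rm eq}+\alpha\ln\rho_\tau]$. Differentiating at $\alpha=1$, and applying the Golden–Thompson inequality at $\alpha=1/2$ as in Refs. [5,8], we obtain

$$
\Delta S_{\rm ir}=\psi'(1),\qquad
\Lambda\equiv-2\psi(\tfrac12)\ \ge\ -2\ln\mathrm{tr}\{\sqrt{\rho_\tau}\sqrt{\rho_\tau^{\rm eq}}\}\ \ge\ -\ln F .\tag{5}
$$

The last step holds because $\sqrt F$ is the trace norm of $\sqrt{\rho_\tau}\sqrt{\rho_\tau^{\rm eq}}$. Convexity of $\psi$ then gives Eq. (1).

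To go further we use Stahl's theorem, formerly the Bessis–Moussa–Villani conjecture [9]. For Hermitian matrices $H_\tau$ and $V$, whether or not they commute, there is a finite positive measure $\mu$, supported between the extreme eigenvalues of $V$, such that

$$
Z(\alpha)=\int e^{\alpha\xi}\,d\mu(\xi).\tag{6}
$$

Let $\operatorname{osc}A$ denote the difference between the largest and the smallest eigenvalue of $A$. We will prove Eq. (2) for any numbers $N,w>0$ that satisfy

$$
\operatorname{osc}V\le Nw,\qquad Z(\alpha)\ne0\ \ \text{for}\ \ |\mathrm{Im}\,\alpha|<\pi/w .\tag{7}
$$

Every process meets these conditions with

$$
N=1,\qquad w=\beta\int_0^\tau dt\,\operatorname{osc}\dot H_t .\tag{8}
$$

Indeed, $\operatorname{osc}$ is a unitarily invariant seminorm, so Eq. (3) gives $\operatorname{osc}V\le w$. If $\xi_0$ is the midpoint of the spectrum of $V$, the real part of $e^{-iy\xi_0}Z(x+iy)$ equals $\int e^{x\xi}\cos[y(\xi-\xi_0)]\,d\mu$, which is positive for $|y|<\pi/w$. The undriven part of the Hamiltonian does not enter Eq. (8). It may thus contain a finite bath of any size, coupled at any strength.

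***Reduction to independent spins.*** We now show that, under the conditions (7), $\psi$ is a positive superposition of the corresponding functions for single spins. The key step is that the phase of $Z$ is monotonic along horizontal lines. Our proof adapts a counting device from the theory of polynomials with nonnegative coefficients and a zero-free sector [10]. Such sectors have also been used to control cumulants [11].

Let $[a,b]$ be the smallest interval containing the support of $\mu$. We may assume $a<b$, since otherwise $\psi\equiv0$. In the strip (7), $\kappa=\ln Z$ has an analytic branch that is real on the real axis. Fix $0<y<\pi/w$ and define the phase $\vartheta(x)=\mathrm{Im}\,\kappa(x+iy)$.

As $x\to+\infty$, the probability measure $e^{x\xi}d\mu/Z(x)$ concentrates at $b$. Hence $Z(x+iy')/Z(x)\to e^{iby'}$ uniformly for $0\le y'\le y$. The same holds at $-\infty$ with $a$ in place of $b$. Following the logarithm continuously upward from the real axis, we find

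$$
\vartheta(-\infty)=ay,\qquad\vartheta(+\infty)=by .\tag{9}
$$

Suppose that $\vartheta(x_1)>\vartheta(x_2)$ for some $x_1<x_2$. Choose $\theta$ strictly between these two values, and different from $ay$ and $by$ modulo $\pi$. Let $\xi_1,\dots,\xi_m$ be the zeros of $\sin(y\xi-\theta)$ in $(a,b)$, and consider

$$
g(x)=|Z(x+iy)|\,\sin[\vartheta(x)-\theta]=\int e^{x\xi}\sin(y\xi-\theta)\,d\mu(\xi).\tag{10}
$$

We count the distinct real zeros of $g$ in two ways.

By Eq. (9), $\vartheta$ takes each of the $m$ values $y\xi_j$, and $g$ vanishes whenever it does. It also takes the value $\theta$ between $x_1$ and $x_2$. If $\theta$ is not one of the $y\xi_j$, this is an additional zero. If it is, then $\theta>ay$, so $\theta$ is taken a second time to the left of $x_1$. The first form of $g$ therefore has at least $m+1$ zeros.

Now apply $\prod_j(\partial_x-\xi_j)$ to the second form. The integrand is multiplied by $\prod_j(\xi-\xi_j)$, after which it has constant sign on $[a,b]$ and is nonzero near $b$. The resulting function has no real zeros. By Rolle's theorem, each factor $\partial_x-\xi_j=e^{\xi_jx}\partial_xe^{-\xi_jx}$ lowers the number of zeros by at most one. Thus $g$ has at most $m$ zeros, which is Descartes' rule of signs.

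The two counts contradict each other, so $\vartheta$ is nondecreasing. Since $\vartheta'(x)=\mathrm{Im}\,\kappa'(x+iy)$, we have proved

$$
\mathrm{Im}\,\kappa'(\alpha)\ge0\qquad\text{for}\quad0<\mathrm{Im}\,\alpha<\pi/w .\tag{11}
$$

The map $z=e^{w\alpha}$ takes the strip (7) onto the complex plane cut along $(-\infty,0]$. By Eq. (11), the function $f(z)=\kappa'(\alpha)-a$ has nonnegative imaginary part in the upper half plane. On the positive axis, $\kappa'$ is the mean of $e^{\alpha\xi}d\mu/Z(\alpha)$, so $f$ increases from $f(0^+)=0$ to $f(\infty)=b-a$. Any function with these properties has the Nevanlinna representation (Ref. [12], Theorem 6.2)

$$
f(z)=w\int_{(0,\infty)}\frac{z}{z+r}\,d\nu(r),
$$

with a positive measure $\nu$. Letting $z\to\infty$ shows that its total mass is $(b-a)/w\le N$. We integrate over $\alpha$ and subtract the linear term in Eq. (4) to obtain

$$
\psi(\alpha)=\int\psi_r(\alpha)\,d\nu(r),\qquad
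\psi_r(\alpha)=\ln\frac{r+e^{w\alpha}}{r+1}-\alpha\ln\frac{r+e^{w}}{r+1}.\tag{12}
$$

Since $\psi_0\equiv0$, we may add a point mass at $r=0$ and take the total mass of $\nu$ to be exactly $N$.

The function $\psi_r$ is Eq. (4) for one spin whose level splitting is shifted by $w/\beta$. Its actual and equilibrium populations are $(e^w,r)/(e^w+r)$ and $(1,r)/(1+r)$. As far as $\psi$ is concerned, the system thus behaves as $N$ independent spins with a distribution of initial fields. A comparable decomposition into binary events is known for the charge transferred by free electrons [13].

***Optimal quantum Clausius inequality.*** It remains to solve the problem for one spin. We introduce

$$
s=\ln\frac{r+e^w}{r+1}-\frac w2\in\left(-\frac w2,\frac w2\right],\qquad
\gamma=\frac{w/2}{\sinh(w/2)}<1 .
$$

The population $p=e^w/(e^w+r)$ obeys $e^{-s}=\cosh(w/2)-(2p-1)\sinh(w/2)$. We also have $1+e^s=(1+e^{-w/2})(r+e^{w/2})/(r+1)$. With these two identities, Eq. (12) yields

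$$
D(s)\equiv\psi_r'(1)=\gamma\left(\cosh\frac w2-e^{-s}\right)-s,\tag{13}
$$

$$
\lambda(s)\equiv-2\psi_r(\tfrac12)=2\ln\frac{\cosh(w/4)}{\cosh(s/2)} .\tag{14}
$$

The function $\lambda$ is even. For $0\le s\le w/2$ we have $D(-s)-D(s)=2(s-\gamma\sinh s)\ge0$, because $\sinh s/s$ is increasing. The branch $s\ge0$ therefore dissipates less at equal $\lambda$. It defines, for $0\le\lambda\le2\ln\cosh(w/4)$,

$$
\Phi_w(\lambda)=\gamma\left(\cosh\frac w2-e^{-s}\right)-s,\qquad
s=2\,\mathrm{arcosh}\!\left(e^{-\lambda/2}\cosh\frac w4\right).\tag{15}
$$

This function vanishes at $\lambda=0$, where $s=w/2$. Dividing $D'(s)$ by $\lambda'(s)$ gives its slope,

$$
\Phi_w'=(1-\gamma e^{-s})\coth\frac s2=(1-\gamma)\coth\frac s2+\gamma\,(1+e^{-s}).\tag{16}
$$

The last expression is a weighted mean of two numbers larger than one, both of which grow with $\lambda$. Hence $\Phi_w$ is increasing and convex, and $\Phi_w(\lambda)\ge\Phi_w'(0)\lambda$ with $\Phi_w'(0)=c(w)>1$.

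By Eqs. (5) and (12), $\Delta S_{\rm ir}=\int D\,d\nu$ and $\Lambda=\int\lambda\,d\nu$. Jensen's inequality for the probability measure $\nu/N$ now gives

$$
\Delta S_{\rm ir}\ \ge\ \int\Phi_w(\lambda)\,d\nu\ \ge\ N\Phi_w\!\left(\frac\Lambda N\right)\ \ge\ N\Phi_w\!\left(\frac{-\ln F}{N}\right).\tag{17}
$$

This proves Eq. (2). By Eq. (5), the result remains true with the Wigner–Yanase length $\arccos\mathrm{tr}\{\sqrt{\rho_\tau}\sqrt{\rho_\tau^{\rm eq}}\}$ in place of $\mathcal L$. Equation (14) further shows that

$$
-\ln F\le2N\ln\cosh(w/4),\tag{18}
$$

so the argument of $\Phi_w$ always lies in its domain.

No better function than $\Phi_w$ exists. Take $N$ identical independent spins with parameter $s\in[0,w/2)$, and ramp their splitting monotonically along a fixed axis in any time $\tau$. All operators commute, so $\Delta S_{\rm ir}=ND(s)$ and $-\ln F=N\lambda(s)$. Equality then holds throughout Eq. (17), and as $s$ varies $F$ takes every value below one that Eq. (18) allows. In particular, among all systems and protocols with given amplitude (8) and given Bures length, a single spin produces the least entropy.

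The coefficient $c(w)=2-w/3+O(w^2)$ tends to one only as $w\to\infty$. For instance, $c(1)\simeq1.71$, $c(2)\simeq1.49$ and $c(4)\simeq1.22$. Equation (2) thus joins the linear response result to Eq. (1), and shows that saturating the latter requires an infinite driving amplitude.

The derivation used only the form (6) and the relations (5). It therefore also applies with $Z(\alpha)$ replaced by the average $\langle e^{(\alpha-1)\beta W}\rangle$ over the two-measurement work distribution [14], for which $e^{\psi(\alpha)}=\mathrm{tr}\{\rho_\tau^\alpha(\rho_\tau^{\rm eq})^{1-\alpha}\}$. Consequently, if the characteristic function $\langle e^{iuW}\rangle$ has no complex zeros with $|\mathrm{Re}\,u|<t_*$, then $\Delta S_{\rm ir}\ge c(\pi\beta/t_*)(-\ln F)$. Zeros of this kind are the ones that signal dynamical phase transitions [15].

***Many-particle systems.*** When every site of a lattice is driven, the amplitude (8) is extensive, and $c(w)$ approaches one. The conditions (7) may nevertheless hold with an intensive $w$. This is immediate for $N$ independent subsystems, each with amplitude (8) at most $w$, because $Z$ factorizes. We show that it is also true for free fermions, although their eigenmodes are in general mixed by the driving.

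Consider first $N$ modes with arbitrary hopping and pairing, $H_t=\frac12\Psi^\dagger h_t\Psi$. Here $\Psi$ collects the annihilation and creation operators, and $h_t$ is the $2N\times2N$ Bogoliubov–de Gennes matrix. We set

$$
w=\beta\int_0^\tau dt\,\|\dot h_t\| ,\tag{19}
$$

with $\|\cdot\|$ the operator norm. The dynamics acts on $\Psi$ by a unitary matrix, so Eq. (3) gives $V=\frac12\Psi^\dagger v\Psi$ with $\|v\|\le w$. If $\pm v_k$ are the eigenvalues of $v$, then $\operatorname{osc}V=\sum_{k=1}^N|v_k|\le Nw$.

For real $\alpha$, a Bogoliubov transformation shows that

$$
Z(\alpha)^2=\det\left(1+e^{-\beta h_\tau+\alpha v}\right),\tag{20}
$$

and by analyticity the identity holds for all complex $\alpha$. The imaginary part of any eigenvalue of $-\beta h_\tau+\alpha v$ equals $\mathrm{Im}\,\alpha$ times the expectation of $v$ in the corresponding eigenvector. Its modulus is less than $\pi$ when $|\mathrm{Im}\,\alpha|<\pi/w$. The determinant then cannot vanish, and both conditions (7) are met.

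Consider next a fixed number $N$ of fermions on $d$ sites, with one-body Hamiltonian $h_t$ and $w=\beta\int_0^\tau dt\operatorname{osc}\dot h_t$. Now $V$ is a one-body operator whose matrix obeys $\operatorname{osc}v\le w$, so that $\operatorname{osc}V\le Nw$. Let $x_1,\dots,x_d$ be the eigenvalues of $-\beta h_\tau+\alpha v$. The partition function $Z(\alpha)$ is the $N$th elementary symmetric polynomial of the $e^{x_j}$. It is therefore proportional to the derivative of order $d-N$ of $\prod_j(z+e^{x_j})$ at $z=0$.

For $|\mathrm{Im}\,\alpha|<\pi/w$, the imaginary parts of the $x_j$ lie in an interval shorter than $\pi$. The roots $-e^{x_j}$ then lie in an open half plane whose boundary passes through the origin. By the Gauss–Lucas theorem, so do the roots of all the derivatives, and $Z(\alpha)\neq0$.

Equation (2) consequently holds in both ensembles, and it is optimal in both. In the first case, the independent spins above are $N$ uncoupled modes. In the second, they are the limit of $N$ particles in two flat bands of large degeneracy, whose relative occupation becomes binomial.

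As an illustration, take an open Ising chain with arbitrary couplings in a transverse field,

$$
H_t=-\sum_{i=1}^{N-1}J_i\,\sigma^z_i\sigma^z_{i+1}-B_t\sum_{i=1}^N\sigma^x_i .\tag{21}
$$

The Jordan–Wigner transformation makes it quadratic, with $\|\dot h_t\|=2|\dot B_t|$. A monotonic ramp thus has $w=2\beta|B_\tau-B_0|$. For $\beta|B_\tau-B_0|=1/2$ we find $\Delta S_{\rm ir}\ge1.70\,(-\ln F)$, whatever the length of the chain, its couplings or the duration of the ramp. The ramp may cross the critical field. The improvement over Eq. (1) is proportional to $-\ln F$, whereas the bound of Ref. [1] never exceeds two.

For general interacting systems, Eq. (2) holds with $w$ fixed by the zero of $Z$ nearest to the real axis, but this $w$ need not be intensive. Some such restriction is unavoidable. Indeed, $N$ spins locked together by a very strong ferromagnetic coupling respond to a longitudinal field as one spin of amplitude $Nw$. Their optimal coefficient is then $c(Nw)$, which tends to one.

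***Maximal entropy production rate.*** The representation (12) also limits dissipation from above. The function (13) is largest at $s=\ln\gamma$, which lies in $(-w/2,0)$. Moreover, $D=\int_0^1\alpha\,\psi_r''\,d\alpha\le w^2/8$ because $\psi_r''\le w^2/4$, and $D\le w/2-s\le w$. In terms of the mean driving speed $P=w/(\beta\tau)$, the rate $\sigma=\Delta S_{\rm ir}/\tau$ obeys

$$
\sigma\ \le\ \frac N\tau\left(\gamma\cosh\frac w2-1-\ln\gamma\right)\ \le\ N\beta P\,\min\left\{1,\frac{\beta P\tau}{8}\right\}.\tag{22}
$$

Independent spins with $s=\ln\gamma$ attain the first bound. Their state does not move during the ramp, so the rate bound of Ref. [1], which is based on the distance between initial and final states, is infinite for them.

Similarly, Eq. (18) gives the shortest time in which a system can be driven to a prescribed distance from equilibrium,

$$
\tau\ \ge\ \frac{4}{\beta P}\,\mathrm{arcosh}\left(F^{-1/(2N)}\right).\tag{23}
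$$

This limit is reached by reversing the field on independent spins, which corresponds to $s=0$.

***Conclusion.*** We have obtained the optimal form of the geometric Clausius inequality at given driving amplitude. It strictly improves on $\Delta S_{\rm ir}\ge-\ln F$ for every process that takes a finite system out of equilibrium. For free fermions, the improvement is by a factor that does not deteriorate with system size. This inequality and the maximal rate both follow from one fact: a zero-free strip of the interpolating partition function makes the process equivalent to driving independent spins. Unbounded driving, such as the frequency modulation of an oscillator, is not covered, and size-independent bounds for interacting lattices require further information on the zeros.

---

[1] S. Deffner and E. Lutz, Phys. Rev. Lett. **105**, 170402 (2010).

[2] S. Deffner and E. Lutz, Phys. Rev. E **87**, 022143 (2013).

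[3] L. Mancino *et al.*, Phys. Rev. Lett. **121**, 160602 (2018).

[4] M. Müller-Lennert, F. Dupuis, O. Szehr, S. Fehr, and M. Tomamichel, J. Math. Phys. **54**, 122203 (2013).

[5] E. A. Carlen and E. H. Lieb, J. Math. Phys. **55**, 042201 (2014).

[6] P. Salamon and R. S. Berry, Phys. Rev. Lett. **51**, 1127 (1983); G. E. Crooks, Phys. Rev. Lett. **99**, 100602 (2007).

[7] I. Sason and S. Verdú, IEEE Trans. Inf. Theory **62**, 5973 (2016).

[8] D. Poulin and P. Wocjan, Phys. Rev. Lett. **103**, 220502 (2009); arXiv:0905.2199, Appendix C.

[9] H. R. Stahl, Acta Math. **211**, 255 (2013). The form (6) follows from the usual statement by shifting $V$ by a multiple of the identity.

[10] Bl. Sendov and H. Sendov, Constr. Approx. **46**, 305 (2017).

[11] M. Michelen and J. Sahasrabudhe, arXiv:1908.09020.

[12] R. L. Schilling, R. Song, and Z. Vondraček, *Bernstein Functions*, 2nd ed. (De Gruyter, Berlin, 2012).

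[13] A. G. Abanov and D. A. Ivanov, Phys. Rev. B **79**, 205315 (2009).

[14] P. Talkner, E. Lutz, and P. Hänggi, Phys. Rev. E **75**, 050102(R) (2007).

[15] M. Heyl, A. Polkovnikov, and S. Kehrein, Phys. Rev. Lett. **110**, 135704 (2013).
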